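\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Renormalized volume comparison]{A short proof of the Brendle--Chodosh volume comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle and Chodosh bounded the renormalized volume of an asymptotically hyperbolic three-manifold with scalar curvature at least $-6$ from below in terms of the area of its horizon. We give a short proof of their theorem, including the case of equality. Apart from the weak inverse mean curvature flow, the only substantial input is the classical isoperimetric inequality in hyperbolic space.
\end{abstract}
\maketitle

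\section{Introduction}

We write hyperbolic three-space $(\bar{M},\bar{g})$ in polar coordinates as
\[\bar{g} = \frac{ds^2}{1+s^2} + s^2 \, g_{S^2},\]
and denote its connection by $\bar{D}$. Let $K \subset \bar{M}$ be a compact domain whose boundary is smooth and connected, and let $M$ be the closure of $\bar{M} \setminus K$. A smooth metric $g$ on $M$ is called asymptotically hyperbolic if
\[|g-\bar{g}|_{\bar{g}} = O(s^{-2-4\delta}) \qquad \text{and} \qquad |\bar{D}(g-\bar{g})|_{\bar{g}} = o(1)\]
for some $\delta \in (0,\frac{1}{4})$. Since $s^{-2-4\delta}$ is integrable at infinity, the limit
\[V(M,g) = \lim_{i \to \infty} \big( \vol(\Omega_i \cap M,g) - \vol(\Omega_i,\bar{g}) \big)\]
exists and is the same for every exhaustion of $\bar{M}$ by bounded domains $\Omega_i$. This is the renormalized volume introduced in \cite{BC}.

The model spaces are the Anti-deSitter-Schwarzschild manifolds. For $m \geq 0$, put $f_m(s) = 1+s^2-m \, s^{-1}$, define $s_0(m) \geq 0$ by $s_0+s_0^3=m$, and let
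\[\bar{M}_m = \{s \geq s_0(m)\}, \qquad \bar{g}_m = \frac{ds^2}{f_m(s)} + s^2 \, g_{S^2}.\]
The case $m=0$ is hyperbolic space. If $m>0$, the boundary is a minimal sphere of area $4\pi s_0(m)^2$. The region $\{s_0(m) \leq s \leq r\}$ has volume
\[v_m(r) = \int_{s_0(m)}^r \frac{4\pi s^2}{\sqrt{f_m(s)}} \, ds,\]
so that $V(\bar{M}_m,\bar{g}_m) = \lim_{r \to \infty} (v_m(r)-v_0(r))$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Brendle and Chodosh \cite{BC}]
\label{main}
Let $m>0$, and let $g$ be an asymptotically hyperbolic metric on $M$ such that:
\begin{itemize}
\item The scalar curvature satisfies $R \geq -6$.
\item The surface $\partial M$ is minimal and outermost.
\item $\area(\partial M,g) \geq \area(\partial \bar{M}_m,\bar{g}_m)$.
\end{itemize}
Then $V(M,g) \geq V(\bar{M}_m,\bar{g}_m)$, and equality forces $(M,g)$ to be isometric to $(\bar{M}_m,\bar{g}_m)$.
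\end{theorem}

The overall strategy remains that of \cite{BC}: we estimate the volume swept out by the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}, and compare it with an isoperimetric bound. To carry this out, Brendle and Chodosh use the solution of the isoperimetric problem in $(\bar{M}_m,\bar{g}_m)$, due to Corvino, Gerek, Greenberg, and Krummel \cite{CGGK} and based on work of Bray \cite{Bray}. They also need a barrier estimate for the rate at which the flow escapes to infinity, and the positivity of a difference of singular integrals, which they prove by regularizing, differentiating in a parameter, and estimating the constant term of an expansion. Their equality case rests on the rigidity of weak flows with constant Hawking mass.

None of these four steps is needed here. We compare with hyperbolic space itself, where the isoperimetric inequality is classical. A single test function in the definition of the weak flow replaces the barrier estimate. The dependence on $m$ is settled by the substitution $x = s \, f_m(s)$, after which the integrand is pointwise increasing in $m$. Finally, our volume estimate has a square as its remainder, and this reduces the equality case to the regularity theory of the Laplacian and the Gauss--Bonnet theorem.

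Several earlier works are close to ours. Chodosh \cite{Chodosh} adapted the argument of \cite{BC} to boundaries of mean curvature $2$. Comparison with the isoperimetric profile of a space form underlies Huisken's isoperimetric mass \cite{Huisken}; it is combined with the inverse mean curvature flow by Benatti, Fogagnolo, and Mazzieri \cite{BFM} in the Euclidean case, and by Ji, Shi, and Zhu \cite{JSZ} for asymptotically hyperbolic manifolds without boundary. The cubic $3w-w^3$ used in Proposition \ref{lower} also occurs in a monotonicity formula of Kr\"oncke, Oronzio, and Pinoy \cite{KOP} for the Green function. That paper and the recent work of McCormick \cite{McCormick} prove by other methods that the renormalized volume of a manifold without boundary is nonnegative; the area of a horizon does not enter those statements.

\section{Proof of Theorem \ref{main}}

Write $\area(\partial M,g) = 4\pi a^2$ and $\mu = a+a^3$. Then $s_0(\mu)=a$, and the area assumption says that $\mu \geq m$. We set
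\[r(t) = a \, e^{\frac{t}{2}}, \qquad h(t) = \frac{2 \sqrt{f_\mu(r(t))}}{r(t)}.\]
Thus $h(t)$ is the mean curvature of the sphere $\{s=r(t)\}$ in $(\bar{M}_\mu,\bar{g}_\mu)$, and it is positive for $t>0$. Gradients and integrals on $M$ and on surfaces in $M$ are taken with respect to $g$.

We first record what we use from the theory of Huisken and Ilmanen.

\begin{proposition}
\label{flow}
There is a proper, locally Lipschitz function $u \colon M \to [0,\infty)$, vanishing on $\partial M$, for which the sets $\Omega_t = K \cup \{u<t\}$ and $\Sigma_t = \partial \Omega_t$, $t>0$, have the following properties.
\begin{itemize}
\item[(i)] If $\psi$ is Lipschitz and compactly supported in the interior of $M$, then
\[\int_M \big( |\nabla u + \nabla \psi| - |\nabla u| + \psi \, |\nabla u| \big) \geq 0.\]
\item[(ii)] Each $\Sigma_t$ is a closed $C^1$ surface of area $4\pi r(t)^2$.
\item[(iii)] For almost every $t$, we have $\int_{\Sigma_t} |\nabla u|^2 \leq 4\pi r(t)^2 \, h(t)^2$.
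\end{itemize}
\end{proposition}

\textbf{Proof.}
Extend $g$ smoothly across $K$. Large coordinate spheres have mean curvature $2+o(1)$, while $|\nabla \log s| = 1+o(1)$. Hence $\log s$ is a proper subsolution near infinity, and \cite[Theorem 3.1]{HI} provides a proper weak solution $u$ of inverse mean curvature flow starting from $\partial M$. Property (i) is the definition of a weak solution.

Since large spheres are mean convex and $\partial M$ is an outermost minimal surface, no surface enclosing $K$ has less area than $\partial M$. So (ii) follows from \cite[Theorem 1.3 and Lemma 1.6]{HI}.

The surfaces $\Sigma_t$ are connected, because $\partial M$ is connected and $\bar{M}$ is simply connected with one end (see the proof of \cite[Lemma 4.2]{HI}). Since $R \geq -6$, the Geroch monotonicity formula \cite[5.8]{HI} therefore shows that
\[\area(\Sigma_t,g)^{\frac{1}{2}} \, \bigg( 16\pi - \int_{\Sigma_t} (H^2-4) \bigg)\]
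is at least its value on $\partial M$, where $H$ is the weak mean curvature. (The formula involves no condition at infinity; see \cite[Section 3]{LN} for this form of it.) The value on $\partial M$ is $16\pi \sqrt{4\pi} \, \mu$, so $\int_{\Sigma_t} H^2 \leq 16\pi f_\mu(r(t))$. This is (iii), as $H = |\nabla u|$ almost everywhere on almost every $\Sigma_t$ by \cite[Section 1]{HI}. \\

Define $w = |\nabla u|/h(u)$ on $\{u>0\}$, and $w=0$ on $\{u=0\}$.

\begin{proposition}
\label{lower}
For every $\tau>0$,
\[\vol(\Omega_\tau \cap M,g) \geq v_\mu(r(\tau)) + \int_{\Omega_\tau \cap M} (w-1)^2.\]
\end{proposition}

\textbf{Proof.}
The co-area formula, together with (ii) and (iii), gives
\begin{align*}
\int_{\Omega_\tau \cap M} w &= \int_0^\tau \frac{4\pi r(t)^2}{h(t)} \, dt = v_\mu(r(\tau)), \\
\int_{\Omega_\tau \cap M} w^3 &= \int_0^\tau \frac{1}{h(t)^3} \bigg( \int_{\Sigma_t} |\nabla u|^2 \bigg) \, dt \leq v_\mu(r(\tau)).
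\end{align*}
It remains to integrate the inequality
\[1 - \tfrac{3}{2} \, w + \tfrac{1}{2} \, w^3 = \tfrac{1}{2} \, (w+2) \, (w-1)^2 \geq (w-1)^2\]
over $\Omega_\tau \cap M$. \\

\begin{proposition}
\label{upper}
There are times $\tau_i \to \infty$ such that
\[\vol(\Omega_{\tau_i},\bar{g}) \leq v_0(r(\tau_i)) + o(1).\]
\end{proposition}

\textbf{Proof.}
Fix a smooth function $\varphi \geq 0$ which vanishes near $\partial M$ and equals $s^{-2-4\delta}$ near infinity. Then $|\nabla \varphi| = O(s^{-2-4\delta})$ is integrable. We apply (i) with $\psi = -\max\{\varphi-\varepsilon,0\}$, use the triangle inequality, and let $\varepsilon \searrow 0$. This yields
\[\int_0^\infty \bigg( \int_{\Sigma_t} \varphi \bigg) \, dt = \int_M \varphi \, |\nabla u| \leq \int_M |\nabla \varphi| < \infty.\]
Consequently, $\int_{\Sigma_{\tau_i}} \varphi \to 0$ along some sequence $\tau_i \to \infty$. The surfaces $\Sigma_{\tau_i} \subset \{u=\tau_i\}$ leave every compact set, so the area elements which $g$ and $\bar{g}$ induce on them differ by a factor $1+O(\varphi)$. Writing $\area(\Sigma_{\tau_i},\bar{g}) = 4\pi \bar{r}_i^2$, we conclude from (ii) that $\bar{r}_i^2 - r(\tau_i)^2 \to 0$.

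By the isoperimetric inequality in hyperbolic space (\cite{Schmidt}; see also \cite[\S 10]{BZ}), a bounded open set with $C^1$ boundary has no more volume than a geodesic ball with the same boundary area. Since $0 \leq v_0'(r) \leq 4\pi r$, it follows that
\[\vol(\Omega_{\tau_i},\bar{g}) \leq v_0(\bar{r}_i) \leq v_0(r(\tau_i)) + 2\pi \, |\bar{r}_i^2 - r(\tau_i)^2|,\]
which proves the proposition. \\

The sets $\Omega_{\tau_i}$ exhaust $\bar{M}$. Subtracting the estimates in Propositions \ref{lower} and \ref{upper} and letting $i \to \infty$, we obtain
\begin{equation}
\label{deficit}
V(M,g) \geq V(\bar{M}_\mu,\bar{g}_\mu) + \int_M (w-1)^2.
\end{equation}
By Lemma \ref{monotone} below, the renormalized volume of the model is strictly increasing in the mass. As $\mu \geq m$, this proves that $V(M,g) \geq V(\bar{M}_m,\bar{g}_m)$.

Suppose now that equality holds. Then $\mu=m$, and \eqref{deficit} shows that $w=1$ almost everywhere. In other words, $|\nabla u| = h(u) > 0$ almost everywhere. Using the distance from the horizon as radial coordinate, we write
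\[\bar{g}_m = d\rho^2 + \lambda(\rho)^2 \, g_{S^2}.\]
Here $\lambda$ is smooth on $[0,\infty)$ and satisfies $\lambda(0)=a$, $\lambda' = \sqrt{f_m(\lambda)}$, and $\lambda'' = \lambda + \frac{m}{2} \, \lambda^{-2}$. We transplant $\rho$ to a continuous proper function on $M$ by requiring that $\lambda(\rho) = r(u)$. Where $u>0$, the chain rule gives $\nabla \rho = \nabla u/h(u)$. Thus the functions $\max\{\rho,\varepsilon\}$ are $1$-Lipschitz, and hence so is $\rho$. Moreover, $\nabla \rho = \nabla u/|\nabla u|$ almost everywhere.

Replace $\psi$ by $\varepsilon \psi$ in (i). Since $\nabla u \neq 0$ almost everywhere, dominated convergence allows us to differentiate at $\varepsilon=0$, and we find that $\int_M (\langle \nabla \rho,\nabla \psi \rangle + \psi \, h(u)) = 0$. Therefore,
\[\Delta \rho = h(u) = \frac{2\lambda'(\rho)}{\lambda(\rho)}\]
weakly in the interior of $M$. By elliptic regularity, $\rho$ is smooth there, with $|\nabla \rho|=1$. In particular, $\rho$ has no interior minimum, so it vanishes only on $\partial M$. The flow of $\nabla \rho$ then identifies the interior of $M$ with a product $(0,\infty) \times \Sigma$ on which $g = d\rho^2 + \gamma_\rho$. The closed surface $\Sigma$ is connected, because the interior of $M$ is.

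The level sets of $\rho$ have mean curvature $H = 2\lambda'/\lambda$ and, by (ii), area $4\pi \lambda^2$. Let $\kappa$ be their Gauss curvature, $B$ their second fundamental form, and $B^\circ$ its trace-free part. The Riccati and Gauss equations read
\[\partial_\rho H = -|B|^2 - \Ric(\partial_\rho,\partial_\rho), \qquad 2\kappa = R - 2 \Ric(\partial_\rho,\partial_\rho) + H^2 - |B|^2.\]
Eliminating the Ricci term gives
\[2\kappa = R + |B^\circ|^2 + 2 \, \partial_\rho H + \tfrac{3}{2} \, H^2 = 2\lambda^{-2} + (R+6) + |B^\circ|^2.\]
The integral of $2\kappa$ over a level set is at most $8\pi$ by the Gauss--Bonnet theorem, and the integral of $2\lambda^{-2}$ equals $8\pi$. Hence $\Sigma$ is a sphere, $B^\circ=0$, and $\kappa = \lambda^{-2}$. It follows that $\partial_\rho \gamma_\rho = 2B = 2 \, (\lambda'/\lambda) \, \gamma_\rho$, so $\lambda^{-2} \gamma_\rho$ is a fixed metric of curvature $1$ on $S^2$. Thus the interiors of $(M,g)$ and $(\bar{M}_m,\bar{g}_m)$ are isometric, and so are their completions. This proves Theorem \ref{main}.

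\appendix

\section{Monotonicity of the function $m \mapsto V(\bar{M}_m,\bar{g}_m)$}

In \cite{BC}, the following fact is deduced from the main theorem. It can be seen directly by a change of variables.

\begin{lemma}
\label{monotone}
If $0 \leq m < \mu$, then $V(\bar{M}_m,\bar{g}_m) < V(\bar{M}_\mu,\bar{g}_\mu)$.
\end{lemma}

\textbf{Proof.}
Define $\Phi$ on $[0,\infty)$ by
\[\Phi(s+s^3) = 4\pi \, s^{\frac{1}{2}} \cdot \frac{s^2}{1+3s^2}.\]
Both factors increase with $s$, so $\Phi$ is strictly increasing. Put $q = r+r^3$. The substitution $x = s \, f_m(s) = s+s^3-m$ gives
\[v_m(r) = \int_0^{q-m} \frac{\Phi(x+m)}{\sqrt{x}} \, dx,\]
and likewise for $\mu$. Hence, for large $r$,
\[v_\mu(r)-v_m(r) = \int_0^{q-\mu} \frac{\Phi(x+\mu)-\Phi(x+m)}{\sqrt{x}} \, dx - \int_{q-\mu}^{q-m} \frac{\Phi(x+m)}{\sqrt{x}} \, dx.\]
The last integral lies between $0$ and $(\mu-m) \, \Phi(q) \, (q-\mu)^{-\frac{1}{2}} = O(r^{-1})$. Letting $r \to \infty$, we arrive at
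\[V(\bar{M}_\mu,\bar{g}_\mu) - V(\bar{M}_m,\bar{g}_m) = \int_0^\infty \frac{\Phi(x+\mu)-\Phi(x+m)}{\sqrt{x}} \, dx > 0.\]

\begin{thebibliography}{99}

\bibitem{BFM}
L.~Benatti, M.~Fogagnolo, and L.~Mazzieri, \textit{On the isoperimetric Riemannian Penrose inequality,} arXiv:2212.10215.

\bibitem{Bray}
H.~Bray, \textit{The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature,} PhD thesis, Stanford University (1997).

\bibitem{BC}
S.~Brendle and O.~Chodosh, \textit{A volume comparison theorem for asymptotically hyperbolic manifolds,} Comm. Math. Phys. 332, 839--846 (2014).

\bibitem{BZ}
Yu.~Burago and V.~Zalgaller, \textit{Geometric inequalities,} Grundlehren der mathematischen Wissenschaften 285, Springer (1988).

\bibitem{Chodosh}
O.~Chodosh, \textit{Large isoperimetric regions in asymptotically hyperbolic manifolds,} Comm. Math. Phys. 343, 393--443 (2016).

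\bibitem{CGGK}
J.~Corvino, A.~Gerek, M.~Greenberg, and B.~Krummel, \textit{On isoperimetric surfaces in general relativity,} Pacific J. Math. 231, 63--84 (2007).

\bibitem{Huisken}
G.~Huisken, \textit{An isoperimetric concept for mass and quasilocal mass,} Oberwolfach Rep. 3, 87--88 (2006).

\bibitem{HI}
G.~Huisken and T.~Ilmanen, \textit{The inverse mean curvature flow and the Riemannian Penrose inequality,} J. Differential Geom. 59, 353--437 (2001).

\bibitem{JSZ}
D.~Ji, Y.~Shi, and B.~Zhu, \textit{Exhaustion of isoperimetric regions in asymptotically hyperbolic manifolds with scalar curvature $R \geq -6$,} arXiv:1512.02732.

\bibitem{KOP}
K.~Kr\"oncke, F.~Oronzio, and A.~Pinoy, \textit{Green functions and a positive mass theorem for asymptotically hyperbolic $3$-manifolds,} arXiv:2506.07108.

\bibitem{LN}
D.~Lee and A.~Neves, \textit{The Penrose inequality for asymptotically locally hyperbolic spaces with nonpositive mass,} Comm. Math. Phys. 339, 327--352 (2015).

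\bibitem{McCormick}
S.~McCormick, \textit{Scalar curvature, volume comparison and renormalised volume,} arXiv:2612.12750.

\bibitem{Schmidt}
E.~Schmidt, \textit{Die Brunn-Minkowskische Ungleichung und ihr Spiegelbild sowie die isoperimetrische Eigenschaft der Kugel in der euklidischen und nichteuklidischen Geometrie I,} Math. Nachr. 1, 81--157 (1948).

\end{thebibliography}

\end{document}
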